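\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\pc}{\mathrm{pc}}
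\newcommand{\sn}[1]{{|\kern-0.25ex|\kern-0.25ex| #1 |\kern-0.25ex|\kern-0.25ex|}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Berry--Esseen bounds for random tensors]{Berry--Esseen bounds for random tensors with optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Berry--Esseen bound for linear functions $\sum_{i\in[n]^d}\theta_iX_i$ of symmetric, exchangeable random tensors. The nonlinear part of the statistic enters with the factor $13d^{1/4}$, all other constants are absolute, and we show that the order $d^{1/4}$ is optimal. The bound contains, up to an absolute constant, the theorem of Dodos and Tyros, in which the corresponding factor exceeds $(2d)!$. It also replaces their oscillation by a smaller quantity, often of the order of its square, and we prove a matching lower bound for this term.

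The main tool is a combinatorial CLT for a linear permutation statistic perturbed by an arbitrary function of the permutation. The cost of the perturbation is governed by the geometric mean of its $L_2$ norm and of the $L_2$ norm of its discrete gradient.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Linear functions of exchangeable tensors}\label{s1}

\subsection{Setting}
Let $n>d\ge1$ be integers. We consider a random tensor $\bX=\langle X_i:i\in[n]^d\rangle$ and a real tensor $\bth=\langle\theta_i:i\in[n]^d\rangle$, and we assume throughout the following.
\begin{enumerate}
\item[($\mathcal A1$)] The entries of $\bX$ are centered and have finite third moment.
\item[($\mathcal A2$)] For every permutation $\pi$ of $[n]$, the tensor $\langle X_{\pi\circ i}:i\in[n]^d\rangle$ has the law of $\bX$.
\item[($\mathcal A3$)] Both $\bX$ and $\bth$ are symmetric, and they vanish at indices with a repeated entry.
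\end{enumerate}
By ($\mathcal A3$) we may index by sets. If $F\in\binom{[n]}{d}$ is the set of entries of $i$, we write $X_F\coloneqq X_i$ and $a_F\coloneqq d!\,\theta_i$. We study the Kolmogorov distance $d_K\big(S,\N(0,\sigma^2)\big)$, where
\[ S\coloneqq\sum_{i\in[n]^d}\theta_iX_i=\sum_{F\in\binom{[n]}d}a_FX_F \qquad\text{and}\qquad \sigma^2\coloneqq\Var(S). \]
Weighted U-statistics and homogeneous multilinear polynomials of exchangeable vectors are, after centering, of this form.

\subsection{The estimate of Dodos and Tyros}\label{ss1.2}
The strongest earlier result that we know of in this generality is \cite[Theorem 1.4]{DT}. It is stated for $n\ge2d$, in terms of the following quantities. For $0\le s\le d$ let $\delta_s\coloneqq\E[X_FX_G]$, where $|F\cap G|=s$, and set
\[ \Sigma_s\coloneqq\sum_{t=0}^s(-1)^{s-t}\binom st\delta_t,\qquad \sn{\bth}_s^2\coloneqq\sum_{j\in[n]^s}\Big(\sum_{k\in[n]^{d-s}}\theta_{(j,k)}\Big)^2,\qquad r_j\coloneqq\sum_{i:\,i(1)=j}\theta_i. \]
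In particular, $\sn{\bth}_0=|\sum_i\theta_i|$. Also set $m_p\coloneqq\E|X_F|^p$ and
\[ Q\coloneqq\frac1n\sum_{j=1}^n\Big(\frac1{n^{d-1}}\sum_{i:\,i(1)=j}X_i\Big)^2,\qquad \osc(\bX)\coloneqq\E|Q-\delta_1|,\qquad B\coloneqq\E\Big(\frac1{n^d}\sum_iX_i\Big)^2. \]
Let $\kappa\coloneqq20d^318^d(2d)!$. Dodos and Tyros assume that $m_2\le1$, that $\sn{\bth}_1=1$, and that
\begin{equation}\label{nondeg}
\delta_1\ge\max\{\osc(\bX),B,\kappa/n\}^{\alpha}\quad\text{for some }\alpha\in(0,1).
\end{equation}
They prove that $d_K\big(S,\N(0,\sigma^2)\big)\le E_1+E_2+E_3$, where
\begin{align*}
E_1&\coloneqq5\,\osc(\bX)^{1-\alpha}+5|\delta_0|^{1-\alpha}+\frac{\big|\delta_0(\sn{\bth}_0^2-1)\big|}{d^2\delta_1}+\frac{6\kappa}{n^{1-\alpha}}+\frac{4\sn{\bth}_0^2}{n},\\
E_2&\coloneqq2^{36}\frac{m_3}{\delta_1^{3/2}}\sum_{j=1}^n|r_j|^3,\qquad
E_3\coloneqq\frac{3\kappa}{d\sqrt{\delta_1}}\sum_{s=2}^d\binom ds\sqrt{s!}\,\sqrt{\Sigma_s+\frac{16d^22^d}{n}}\;\sn{\bth}_s.
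\end{align*}
The bound is nontrivial only if $d=O(\log n/\log\log n)$, and in \cite[Remark 1.7]{DT} they ask for the true dependence of $\kappa$ on $d$.

\subsection{The parameters of the new estimate}

\subsubsection{}
We split $S$ exactly into a mean part, a linear part and a remainder. Set
\[ M_j\coloneqq\binom{n-1}{d-1}^{-1}\sum_{F\ni j}X_F,\qquad \bar X\coloneqq\frac1n\sum_{j=1}^nM_j,\qquad U_j\coloneqq M_j-\bar X. \]
With $a_+\coloneqq\sum_Fa_F$ and $b_j\coloneqq\sum_{F\ni j}a_F-\frac dn a_+$, define
\[ S_0\coloneqq a_+\bar X,\qquad S_1\coloneqq\frac{n-1}{n-d}\sum_{j=1}^nb_jU_j,\qquad S_*\coloneqq S-S_0-S_1. \]
Let $\sigma_0^2,\sigma_1^2,\sigma_*^2$ be their variances. These depend only on $\bth$ and on the covariances of $\bX$. When $n\ge2d$ we also set
\[ v_s\coloneqq\binom ds^2s!\,\max\{\Sigma_s,0\}\,\sn{\bth}_s^2. \]

\begin{prop}\label{p:var}
We have $\sigma^2=\sigma_0^2+\sigma_1^2+\sigma_*^2$ and $\sigma_1^2=\frac{n(n-1)}{(n-d)^2}\|b\|_2^2\,\E[U_1^2]$. If $n\ge2d$, then $\sigma_*^2\le\sum_{s=2}^dv_s$.
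\end{prop}

\subsubsection{}
Suppose that $\sigma_1>0$. The Lyapunov ratio of the linear part is
\[ \gamma\coloneqq\frac{\|b\|_3^3}{\|b\|_2^3}\cdot\frac{\E|U_1|^3}{\E[U_1^2]^{3/2}}. \]
Finally, with $\chi(x)\coloneqq\min\{|x|,x^2\}$, we define the \emph{quadratic oscillation} $\omega$ of $\bX$ by
\[ V\coloneqq\frac{U_1^2+\dots+U_n^2}{n\,\E[U_1^2]},\qquad \omega\coloneqq\E[\chi(V-1)]. \]
It is at most $\E|V-1|$, which is a normalized form of $\osc(\bX)$, and it is also at most $\Var(V)$.

\subsection{Main results}

\begin{thm}\label{t:main}
Let $\bX,\bth$ satisfy $(\mathcal A1)$--$(\mathcal A3)$, and assume that $\sigma_1>0$. Then
\begin{equation}\label{upper}
d_K\big(S,\N(0,\sigma^2)\big)\le9\,\omega+2\,\frac{\sigma_0^2}{\sigma_1^2}+1500\,\gamma+13\,d^{1/4}\,\frac{\sigma_*}{\sigma_1}.
\end{equation}
In the other direction,
\begin{equation}\label{lower}
d_K\big(S,\N(0,\sigma^2)\big)\ge\frac{\omega}{150}-\frac{\sigma_0^2}{\sigma_1^2}-10^6\gamma-\frac{\sigma_*}{\sigma_1}.
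\end{equation}
\end{thm}

Thus, for every tensor, the distance is of order exactly $\omega$ as soon as the other three terms of \eqref{upper} are sufficiently small compared with $\omega$. The next theorem shows that the order $d^{1/4}$ cannot be lowered.

\begin{thm}\label{t:opt}
Fix $d\ge2$, and let $A\ge1$ and $K\ge0$ be numbers which may depend on $d$. Suppose that
\begin{equation}\label{hyp}
d_K\big(S,\N(0,\sigma^2)\big)\le A\Big(\omega+\frac{\sigma_0^2}{\sigma_1^2}+\gamma\Big)+K\,\frac{\sigma_*}{\sigma_1}
\end{equation}
for all $n\ge2d$ and all $\bX,\bth$ as in Theorem \ref{t:main}.
\begin{enumerate}
\item[(i)] Then $K\ge d^{1/4}/5$, whatever the value of $A$.
\item[(ii)] If \eqref{hyp} is only assumed with the larger quantity $\sum_{s=2}^d\sqrt{v_s}$ in place of $\sigma_*$, and if $d\ge400A^2$, then $K\ge d^{1/4}/(250\sqrt A)$.
\end{enumerate}
\end{thm}

In the parameters of Subsection \ref{ss1.2}, the upper bound reads as follows.

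\begin{cor}\label{c:DT}
Let $n\ge2d$, and let $\bX,\bth$ satisfy $(\mathcal A1)$--$(\mathcal A3)$ with $m_2\le1$, $\sn{\bth}_1=1$ and $\delta_1>0$. Set $\widetilde\omega\coloneqq\E[\chi(Q/\delta_1-1)]$ and $\mu\coloneqq(|\delta_0|+d^2/n)/\delta_1$. Then
\begin{align}\label{cor}
d_K\big(S,\N(0,\sigma^2)\big)\le{}&9\,\widetilde\omega+90\mu+8\sn{\bth}_0^2\Big(\frac{|\delta_0|}{d^2\delta_1}+\frac2n\Big)\\
&+2^{20}\frac{m_3}{\delta_1^{3/2}}\sum_{j=1}^n|r_j|^3+\frac{26\,d^{1/4}}{d\sqrt{\delta_1}}\Big(\sum_{s=2}^dv_s\Big)^{1/2}.\notag
\end{align}
If \eqref{nondeg} holds, then the right-hand side is at most $112E_1+2^{-16}E_2+\frac{26d^{1/4}}{3\kappa}E_3$.
\end{cor}

\begin{rem}
So the theorem of \cite{DT} follows, up to an absolute factor, with $26d^{1/4}$ in place of $3\kappa$ in $E_3$. Condition \eqref{nondeg} and the correction $16d^22^d/n$ are not needed, and the sum over $s$ becomes a Euclidean norm. The term involving $\kappa/n$ becomes $d^2/(n\delta_1)$, and in Theorem \ref{t:main} it is absent.
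\end{rem}

\begin{rem}
The gain in the oscillation is present already for $d=1$. Let $X_j=\sqrt{1+t\varepsilon}\,g_j$, where $0<t<1$, the $g_j$ are standard gaussians, $\varepsilon$ is a random sign, and all are independent. As $n\to\infty$ we have $\osc(\bX)\to t$, whereas $\omega\to t^2$.
\end{rem}

\begin{rem}
Like \cite{DT}, we treat the case where the linear part dominates, and we say nothing when $\sigma_1=0$. Also, the lower bounds of Theorem \ref{t:opt} concern inequalities of the form \eqref{hyp}. We do not know whether the factor in $E_3$ can be lowered further if one keeps both the $\ell_1$ sum in $E_3$ and the larger terms $E_1,E_2$.
\end{rem}

\section{Main tool: a combinatorial CLT with a nonlinear remainder}\label{s2}

\subsection{Statement}
Let $n\ge2$. Let $\pi$ be uniform on the symmetric group $\Sn$, let $I,J$ be uniform on $[n]$, and let these three be independent. Set $\pi'\coloneqq\pi\circ\tau_{IJ}$, where $\tau_{kl}$ is the transposition of $k$ and $l$ (the identity if $k=l$). For $R\colon\Sn\to\R$ define
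\[ \|R\|_2^2\coloneqq\E[R(\pi)^2],\qquad \cE(R)\coloneqq\frac n4\,\E\big[(R(\pi)-R(\pi'))^2\big]. \]
We say that $R$ has \emph{degree at most $d$} if $R(\pi)=\sum_{i\in[n]^d}\zeta(i,\pi\circ i)$ for some $\zeta\colon[n]^d\times[n]^d\to\R$. Since indices may repeat, this includes all polynomials of degree at most $d$ in the entries of the permutation matrix.

\begin{thm}\label{t:comb}
Let $\xi$ be a real $n\times n$ matrix with zero row and column sums and with $\sum_{i,j}\xi(i,j)^2=n-1$. Set
\[ L\coloneqq\sum_{i=1}^n\xi(i,\pi(i)),\qquad \lambda\coloneqq\frac1n\sum_{i,j=1}^n|\xi(i,j)|^3. \]
Then for every $R\colon\Sn\to\R$,
\begin{equation}\label{comb1}
d_K\big(L+R(\pi),\N(0,1)\big)\le500\lambda+\|R\|_2+8\,\|R\|_2^{1/2}\,\cE(R)^{1/4}.
\end{equation}
If $R$ has degree at most $d$, where $d\ge1$, then
\begin{equation}\label{comb2}
d_K\big(L+R(\pi),\N(0,1)\big)\le500\lambda+9\,d^{1/4}\|R\|_2.
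\end{equation}
\end{thm}

\subsection{Earlier work}
The case $R=0$ is Bolthausen's theorem \cite{Bo}. We use it in the explicit form of Chen and Fang \cite[Theorem 1.1]{CF}: for $\xi$ as above,
\begin{equation}\label{CF}
d_K\big(L,\N(0,1)\big)\le451\lambda.
\end{equation}

Remainders of degree two were treated by Barbour and Chen \cite{BC}. Remainders of any degree $d\le\sqrt n/2$ were treated in \cite[Theorem 2.2]{DT}, in terms of Hilbert--Schmidt norms of the kernels and with the constant $5d^2e^d(2d)!$. That theorem follows from \eqref{comb2} and the second moment estimate in \cite[Lemma 7.2]{DT}. More recently, Liu, Shao and Xu \cite{LSX} obtained moderate deviations for statistics of degree two under boundedness conditions. Their result covers some degenerate statistics which ours does not.

For functions of independent variables, the basic perturbation theorem is due to Chen and Shao \cite{CS}; see \cite{CYZ} for recent multivariate versions. (The factor $d^{1/4}$ in \cite{CYZ} refers to the dimension of the target space and is unrelated to ours.)

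\subsection{The idea of the proof}
We start from the randomized concentration inequality of \cite{BC,CS}, which controls $\Pb(z\le L\le z+T)$ for a random length $T$. The usual choice $T=|R|$ gives an error of order $\|R\|_2+\cE(R)^{1/2}$, which is $\sqrt d\,\|R\|_2$ in degree $d$. We take $T=\max\{|R|,h\}$ instead. The gradient of $T$ then lives on the event $\{|R|>h\}$, which has small probability. The point is to exploit this with only a third moment for $L$ and a second moment for $R$. Optimizing $h$ produces the geometric mean in \eqref{comb1}, much as in the Sobolev inequality $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$ on the line.

\section{Applications}\label{s3}

\subsection{Tensors with finite fourth moment}
For $n\ge4d$, the parallelepipedal correlation of \cite{DT} is
\[ \pc(\bX)\coloneqq\big|\E[X_{F_1}X_{F_2}X_{F_3}X_{F_4}]-\delta_1^2\big|, \]
where $|F_1\cap F_2|=|F_3\cap F_4|=1$ and $F_1\cup F_2$ is disjoint from $F_3\cup F_4$.

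\begin{fact}\label{f:pc}
If $n\ge4d$ and $\delta_1>0$, then $\widetilde\omega\le\delta_1^{-2}\big(\pc(\bX)+24d^2m_4/n\big)$.
\end{fact}

The bounds in \cite[Section 3]{DT} involve $\sqrt{\pc(\bX)}$ instead. For instance, let $\bX$ be an exchangeable isotropic vector in $\R^n$, $n\ge4$, and let $\bth$ be a unit vector. Then \eqref{cor} gives, with an absolute constant $C$,
\[ d_K\Big(\sum_j\theta_jX_j,\N(0,1)\Big)\le C\Big(\big|\E[X_1^2X_2^2]-1\big|+\frac{m_4}n+\frac1n\Big(\sum_j\theta_j\Big)^2+m_3\sum_j|\theta_j|^3\Big). \]
For general $d$, suppose that $\bX$ is the restriction of an infinite exchangeable tensor and that $m_4<\infty$. We may then pad $\bth$ with zeros and let $n\to\infty$. This gives \eqref{cor} with $\pc(\bX)/\delta_1^2$ in place of $\widetilde\omega$, and with all terms containing $1/n$ deleted.

\subsection{Anticoncentration on a slice}
Write $\mathcal L_Y(\varepsilon)\coloneqq\sup_{y}\Pb(y\le Y\le y+\varepsilon)$ for the L\'evy concentration function of $Y$.

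\begin{thm}\label{t:slice}
Let $1\le k<n$ and $p\coloneqq k/n$. Let $x$ be uniform among the points of $\{0,1\}^n$ with $k$ ones, and let $f$ be a real polynomial of degree at most $d$. Set $\sigma^2\coloneqq\Var(f(x))$ and
\[ \ell_j\coloneqq\E[f(x)\mid x_j=1]-\E[f(x)\mid x_j=0],\qquad \sigma_1^2\coloneqq p(1-p)\,\frac{n-1}{n}\,\|\ell\|_2^2. \]
If $\ell\ne0$, then $\sigma_1\le\sigma$ and
\[ d_K\big(f(x),\N(\E f(x),\sigma^2)\big)\le\frac{500}{\sqrt{p(1-p)}}\cdot\frac{\|\ell\|_3^3}{\|\ell\|_2^3}+10\,d^{1/4}\Big(\frac{\sigma^2}{\sigma_1^2}-1\Big)^{1/2}\eqqcolon E. \]
Consequently, $\mathcal L_{f(x)}(\varepsilon)\le\varepsilon/(\sqrt{2\pi}\,\sigma)+2E$ for every $\varepsilon>0$.
\end{thm}

There is no restriction here on $n$, $k$ or $d$. By comparison, \cite[Theorem 3.2]{DT} concerns homogeneous polynomials and requires $n\ge(4\kappa)^{2d}$ and $\min\{k,n-k\}\ge2\kappa n^{1-1/(2d)}$.

\section{Notation}\label{s4}
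The letter $Z$ denotes a standard gaussian independent of everything else, with distribution function $\Phi$ and density $\phi$. For a function $T$ on $\Sn$ we abbreviate $T(\pi)$ to $T$ and $T(\pi')$ to $T'$. For a family $u$ indexed by $\binom{[n]}d$ and $0\le s\le d$, the family $\cS_su$ on $\binom{[n]}s$ is given by $\cS_su(G)\coloneqq\sum_{F\supseteq G}u_F$. Counting orderings shows that
\begin{equation}\label{semi}
\|\cS_s\ba\|_2^2=\binom ds^2s!\,\sn{\bth}_s^2,\qquad\text{where }\ba\coloneqq\big\langle a_F:F\in\tbinom{[n]}{d}\big\rangle.
\end{equation}
Since $|u\phi(u)|\le1/4$ for all $u$, for every $t\ge1$ we have
\begin{equation}\label{gauss}
d_K(Z,tZ)\le\tfrac14\log t\le\tfrac18(t^2-1).
\end{equation}

\part{The combinatorial CLT}

\section{Random transpositions}\label{s5}

\subsection{Two spectral estimates}
The pair $(\pi,\pi')$ is exchangeable. Moreover, $(\pi',I,J)$ and $(\pi,I,J)$ have the same law. Diaconis and Shahshahani \cite{DS} showed that the Markov chain $\pi\mapsto\pi'$ has spectral gap $2/n$. Equivalently,
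\begin{equation}\label{poinc}
\Var(f(\pi))\le\cE(f)\qquad\text{for every }f\colon\Sn\to\R.
\end{equation}
For functions of low degree there is a reverse inequality. It can also be read off from the eigenvalues computed in \cite{DS}, but a direct proof is short.

\begin{lem}\label{l:deg}
If $R$ has degree at most $d$, then $\cE(R)\le d\,\|R\|_2^2$.
\end{lem}

\begin{proof}
The operator $\mathcal Gf(\pi)\coloneqq\frac1{2n}\sum_{k,l}\big(f(\pi)-f(\pi\circ\tau_{kl})\big)$ is self-adjoint on $L_2(\Sn)$, and $\cE(f)=\E[f\,\mathcal Gf]$. On $\R^{[n]^d}=(\R^n)^{\otimes d}$ set $T_{kl}u(i)\coloneqq u(\tau_{kl}\circ i)$ and $\mathcal G_d\coloneqq\frac1{2n}\sum_{k,l}(\mathrm{Id}-T_{kl})$.

The operator $T_{kl}$ is the product of $d$ commuting symmetric involutions $T_{kl}^{(r)}$, one for each factor. As $1-\prod_r\varepsilon_r\le\sum_r(1-\varepsilon_r)$ for any signs $\varepsilon_r$, we get $\mathrm{Id}-T_{kl}\le\sum_r(\mathrm{Id}-T^{(r)}_{kl})$ as quadratic forms. Also,
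\[ \mathcal G_1=\frac1{2n}\sum_{k,l}(e_k-e_l)(e_k-e_l)^{\top} \]
is the orthogonal projection onto the vectors with zero sum. Summing over $k,l$ we obtain
\begin{equation}\label{Gd}
0\le\mathcal G_d\le d\cdot\mathrm{Id}.
\end{equation}

Write $R_\zeta(\pi)\coloneqq\sum_i\zeta(i,\pi\circ i)$. Then $\mathcal GR_\zeta=R_{\mathcal G_d\zeta}$, where $\mathcal G_d$ acts on the first argument of $\zeta$. Decomposing $\zeta$ along the eigenspaces of $\mathcal G_d$, we express $R_\zeta$ as a sum of eigenfunctions of $\mathcal G$ with eigenvalues in $[0,d]$. The lemma follows.
\end{proof}

\subsection{The increments of the linear statistic}
Let $\xi,L,\lambda$ be as in Theorem \ref{t:comb}. Then $\Delta\coloneqq L-L'$ equals $\Delta_{IJ}(\pi)$, where
\[ \Delta_{kl}(\pi)\coloneqq\xi(k,\pi(k))+\xi(l,\pi(l))-\xi(k,\pi(l))-\xi(l,\pi(k)). \]
We have the standard relations
\begin{equation}\label{basic}
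\E[L^2]=1,\qquad\E[\Delta\mid\pi]=\frac2nL,\qquad\E[\Delta^2]=\frac4n,\qquad\E|\Delta|^3\le\frac{64\lambda}n.
\end{equation}
The first is Hoeffding's variance formula (see \cite[Theorem 1.1]{CF}). The second holds because the row and column sums vanish, and the third follows from $\E[\Delta^2]=2\E[L\Delta]$. The last holds because each of the four terms of $\Delta$ is, up to sign, a uniformly chosen entry of $\xi$.

For $t>0$ set
\[ \psi_t(x)\coloneqq|x|\min\{|x|,t\},\qquad\eta_t\coloneqq\frac n4\,\E[\psi_t(\Delta)\mid\pi]=\frac1{4n}\sum_{k,l}\psi_t(\Delta_{kl}(\pi)). \]
Since $0\le x^2-\psi_t(x)\le|x|^3/(4t)$, by \eqref{basic} we have
\begin{equation}\label{trunc}
0\le\frac n4\,\E[\Delta^2\mid\pi]-\eta_t\qquad\text{and}\qquad0\le1-\E[\eta_t]\le\frac{4\lambda}t.
\end{equation}
In \cite{BC,CF,DT} such truncated conditional variances are studied at a level $t$ of order $\lambda$. We also need a level of order one.

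\begin{lem}\label{l:eta}
For every $t>0$ we have $\Var(\eta_t)\le32\,t\lambda$. Consequently, for every event $A$ determined by $\pi$,
\begin{align}
\E[\eta_{16\lambda}\one_A]&\ge\tfrac12\Pb(A)-512\lambda^2,\label{etalow}\\
\tfrac n4\,\E[\Delta^2\one_A]&\le2\,\Pb(A)+12\lambda.\label{etaup}
\end{align}
\end{lem}

\begin{proof}
Let $N(\pi)$ be the part of the sum defining $\eta_t$ in which $\{k,l\}$ meets $\{I,J\}$. The other terms do not change when $\pi$ is replaced by $\pi'$, so $\eta_t-\eta_t'=N(\pi)-N(\pi')$. The variables $N(\pi)$ and $N(\pi')$ are nonnegative and have the same law. Hence $\E(\eta_t-\eta_t')^2\le2\,\E[N(\pi)^2]$.

With $N_k\coloneqq\frac1n\sum_l\psi_t(\Delta_{kl}(\pi))$ we have $N(\pi)\le\frac12(N_I+N_J)$. By Jensen's inequality,
\[ \E[N(\pi)^2]\le\E[N_I^2]\le\E[\psi_t(\Delta)^2]\le t\,\E|\Delta|^3\le\frac{64t\lambda}{n}. \]
Now \eqref{poinc} gives $\Var(\eta_t)\le32t\lambda$.

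By the Cauchy--Schwarz inequality, $\big|\E[\eta_t\one_A]-\E[\eta_t]\,\Pb(A)\big|\le\sqrt{32t\lambda\,\Pb(A)}$. For $t=16\lambda$ the right-hand side is at most $\frac14\Pb(A)+512\lambda^2$, and $\E[\eta_t]\ge3/4$ by \eqref{trunc}. This proves \eqref{etalow}. For $t=1/2$ we get, using \eqref{trunc} again,
\[ \tfrac n4\,\E[\Delta^2\one_A]\le\E[\eta_{1/2}\one_A]+8\lambda\le\Pb(A)+4\sqrt{\lambda\,\Pb(A)}+8\lambda\le2\,\Pb(A)+12\lambda.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref*{t:comb}}\label{s6}

\subsection{Intervals of random length}
The next lemma is the argument of Barbour and Chen \cite[Lemma 2.2]{BC}, as presented in \cite[Appendix A]{DT}. We stop before the last term is estimated.

\begin{lem}\label{l:conc}
For every $T\colon\Sn\to[0,\infty)$ and every $z\in\R$,
\[ \Pb(z\le L\le z+T)\le32\lambda+1024\lambda^2+\|T\|_2+\frac n4\,\E\big[|\Delta|\,|T-T'|\big]. \]
\end{lem}

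\begin{proof}
Let $t\coloneqq16\lambda$, and for $u\ge0$ set
\[ g_u(x)\coloneqq\min\big\{\max\{x-z,-t\},u+t\big\}-u/2. \]
This function is nondecreasing and has slope one on $[z-t,z+u+t]$. It satisfies $|g_u|\le t+u/2$ and $|g_u-g_{w}|\le|u-w|/2$. In particular,
\[ \Delta\big(g_T(L)-g_T(L')\big)\ge\psi_t(\Delta)\one_A,\qquad\text{where }A\coloneqq\{z\le L\le z+T\}. \]
By \eqref{basic} and exchangeability,
\begin{align*}
\E[Lg_T(L)]&=\frac n4\,\E\big[\Delta\big(g_T(L)-g_{T'}(L')\big)\big]\\
&=\frac n4\,\E\big[\Delta\big(g_T(L)-g_T(L')\big)\big]+\frac n4\,\E\big[\Delta\big(g_T(L')-g_{T'}(L')\big)\big]\\
&\ge\E[\eta_t\one_A]-\frac n8\,\E\big[|\Delta|\,|T-T'|\big].
\end{align*}
The left-hand side is at most $t+\frac12\|T\|_2$. It remains to apply \eqref{etalow}.
\end{proof}

\subsection{Completion of the proof}
We may assume that $\lambda\le1/500$, so that $32\lambda+1024\lambda^2\le35\lambda$. Set $\varepsilon\coloneqq\|R\|_2$ and $D\coloneqq\cE(R)^{1/2}$. We claim that for every $z\in\R$,
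\begin{equation}\label{claim}
q\coloneqq\Pb(z\le L\le z+|R|)\le36\lambda+\varepsilon+8\sqrt{D\varepsilon}.
\end{equation}
For $h>0$ let $A_h\coloneqq\{|R|>h\}$, so that $\Pb(A_h)\le\varepsilon^2/h^2$.

\smallskip
\noindent\emph{Case 1: $D\lambda\le\varepsilon$.} Take $T\coloneqq\max\{|R|,h\}$. Then $\|T\|_2\le h+\varepsilon$ and $|T-T'|\le|R-R'|$. Moreover, $T=T'$ unless $|R|>h$ or $|R'|>h$. By the Cauchy--Schwarz inequality, exchangeability and \eqref{etaup},
\[ \frac n4\,\E\big[|\Delta|\,|T-T'|\big]\le D\Big(2\cdot\frac n4\,\E[\Delta^2\one_{A_h}]\Big)^{1/2}\le D\Big(\frac{4\varepsilon^2}{h^2}+24\lambda\Big)^{1/2}\le\frac{2D\varepsilon}h+5D\sqrt\lambda. \]
In this case $D\sqrt\lambda\le\sqrt{D\varepsilon}$. So Lemma \ref{l:conc} gives
\[ q\le35\lambda+\varepsilon+h+\frac{2D\varepsilon}h+5\sqrt{D\varepsilon}. \]
The infimum of $h+2D\varepsilon/h$ over $h>0$ is at most $3\sqrt{D\varepsilon}$, and \eqref{claim} follows.

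\smallskip
\noindent\emph{Case 2: $D\lambda>\varepsilon$.} Lemma \ref{l:conc} with the constant function $T=h$ gives
\[ q\le\Pb(z\le L\le z+h)+\Pb(A_h)\le35\lambda+h+\varepsilon^2/h^2. \]
Taking the infimum over $h$, we get $q\le35\lambda+2\varepsilon^{2/3}$. Since $\varepsilon^2\le D\varepsilon\lambda$, we have
\[ \varepsilon^{2/3}\le\big(\sqrt{D\varepsilon}\big)^{2/3}\lambda^{1/3}\le\tfrac23\sqrt{D\varepsilon}+\tfrac13\lambda. \]
Thus \eqref{claim} holds in this case too.

\smallskip
Replacing $\xi$ by $-\xi$ gives the same bound for $\Pb(z-|R|\le L\le z)$. The difference $|\Pb(L+R\le z)-\Pb(L\le z)|$ is at most the larger of these two probabilities. Together with \eqref{CF} this proves \eqref{comb1}, and \eqref{comb2} follows by Lemma \ref{l:deg}. \qed

\part{Proofs of the results on random tensors}

\section{Splitting the variance: proof of Proposition \ref*{p:var}}\label{s7}

\subsection{The decomposition}
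The splitting isolates the first two eigenspaces of the Johnson scheme; compare the orthogonal decomposition of finite population statistics in \cite{BG}. We verify directly what we need.

Let $\mathcal V$ be the span of the functions $F\mapsto\one_F(j)$, $j\in[n]$, on $\binom{[n]}d$. It contains the constants. Let $P$ be the orthogonal projection onto $\mathcal V^\perp=\ker\cS_1$. Set $c\coloneqq\frac{n-1}{n-d}$ and
\[ X_F^*\coloneqq X_F-\bar X-c\sum_{j\in F}U_j. \]
Since $\sum_jU_j=0$, the average of $\sum_{k\in F}U_k$ over the sets $F\ni j$ is $U_j-\frac{d-1}{n-1}U_j=U_j/c$. Hence $\cS_1\bX^*=0$, and so $\bX^*=P\bX$. Consequently,
\begin{equation}\label{Sstar}
S_*=\langle\ba,P\bX\rangle=\langle P\ba,\bX\rangle.
\end{equation}

\subsection{Randomization}
As in \cite{DT}, let $\pi$ be uniform on $\Sn$ and independent of $\bX$, and replace $X_F$ by $X_{\pi(F)}$. This leaves $S_0$ unchanged, and it turns $S_1$ and $S_*$ into
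\[ S_1^\pi\coloneqq c\sum_jb_jU_{\pi(j)},\qquad S_*^\pi\coloneqq\sum_Fa_FX^*_{\pi(F)}. \]
By ($\mathcal A2$), the triple $(S_0,S_1^\pi,S_*^\pi)$ has the law of $(S_0,S_1,S_*)$.

Condition on $\bX$. Then $S_0$ is constant, while $S_1^\pi$ and $S_*^\pi$ are centered. The conditional mean of $U_{\pi(j)}X^*_{\pi(F)}$ is a multiple of $\sum_kU_k\sum_{G\ni k}X_G^*$ if $j\in F$, and a multiple of $\sum_kU_k\sum_{G\not\ni k}X_G^*$ otherwise. Both sums vanish. Thus the three parts are orthogonal. By Hoeffding's variance formula,
\begin{equation}\label{condvar}
\E[(S_1^\pi)^2\mid\bX]=\frac{c^2}{n-1}\,\|b\|_2^2\sum_jU_j^2.
\end{equation}
Taking expectations gives the formula for $\sigma_1^2$.

\subsection{The remainder}
Let $n\ge2d$. By binomial inversion, $\delta_t=\sum_s\binom ts\Sigma_s$. Since $\binom{|F\cap G|}{s}$ counts the common $s$-subsets of $F$ and $G$, for every real family $u$ we have
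\begin{equation}\label{varform}
\E\langle u,\bX\rangle^2=\sum_{s=0}^d\Sigma_s\,\|\cS_su\|_2^2.
\end{equation}
(This is \cite[Proposition 1.2]{DT}.) For $u=P\ba$ the terms $s=0,1$ vanish.

The symmetric operator $\cS_s^\top\cS_s$ commutes with permutations. It therefore maps $F\mapsto\one_F(j)$ to a function which depends only on whether $j\in F$, and so it preserves $\mathcal V$ and $\mathcal V^\perp$. It follows that $\|\cS_sP\ba\|_2\le\|\cS_s\ba\|_2$. By \eqref{Sstar}, \eqref{varform} and \eqref{semi}, we conclude that $\sigma_*^2\le\sum_{s=2}^dv_s$. \qed

\section{Proof of Theorem \ref*{t:main}}\label{s8}

\subsection{Comparison with a gaussian mixture}
Set $Y\coloneqq S_0/\sigma_1$, so that $\E[Y]=0$ and $\E[Y^2]=\sigma_0^2/\sigma_1^2$. By \eqref{condvar}, the conditional variance of $S_1^\pi/\sigma_1$ given $\bX$ is $V$. On the event $\{V>0\}$ define
\[ \xi(i,j)\coloneqq\frac{c\,b_iU_j}{\sigma_1\sqrt V},\qquad R\coloneqq\frac{S_*^\pi}{\sigma_1\sqrt V}. \]
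Given $\bX$, the matrix $\xi$ satisfies the hypotheses of Theorem \ref{t:comb}, the function $R$ has degree at most $d$, and
\[ (S_0+S_1^\pi+S_*^\pi)/\sigma_1=Y+\sqrt V\,(L+R). \]
Here $\lambda$ and $\|R\|_2$ are functions of $\bX$. By the formula for $\sigma_1^2$ and by Jensen's inequality,
\begin{equation}\label{avg}
\E\big[V^{3/2}\lambda\,\one_{\{V>0\}}\big]=\frac{c^3\|b\|_3^3\,\E|U_1|^3}{\sigma_1^3}\le\gamma,\qquad\E\big[\sqrt V\,\|R\|_2\,\one_{\{V>0\}}\big]\le\frac{\sigma_*}{\sigma_1}.
\end{equation}
Applying \eqref{comb2} conditionally on the event $\{V\ge v\}$, and averaging, we obtain the following.

\begin{prop}\label{p:mix}
For every $v>0$,
\[ d_K\big(S/\sigma_1,\,Y+\sqrt VZ\big)\le\Pb(V<v)+\frac{500\,\gamma}{v^{3/2}}+\frac{9d^{1/4}}{\sqrt v}\cdot\frac{\sigma_*}{\sigma_1}. \]
\end{prop}

\subsection{The upper bound}
In the next lemma the first-order terms cancel because $\E[Y]=0$ and $\E[V]=1$. For scale mixtures, this cancellation was used by Bobkov, Chistyakov and G\"otze; see \cite[Section 4]{BCG}.

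\begin{lem}\label{l:mix}
We have $d_K(Y+\sqrt VZ,Z)\le\E[Y^2]+5\omega$.
\end{lem}

\begin{proof}
Fix $x\in\R$ and let $H(y,v)\coloneqq\Pb(y+\sqrt vZ\le x)$ for $v\ge0$. It is enough to show that
\begin{equation}\label{taylor}
\big|H(y,v)-H(0,1)-H_y(0,1)\,y-H_v(0,1)(v-1)\big|\le y^2+5\chi(v-1).
\end{equation}
For $v>0$ and $u\coloneqq(x-y)/\sqrt v$ we compute
\[ H_{yy}=-\frac{u\phi(u)}v,\qquad H_{yv}=\frac{(1-u^2)\phi(u)}{2v^{3/2}},\qquad H_{vv}=\frac{(3u-u^3)\phi(u)}{4v^2}. \]
The numerators are bounded in absolute value by $0.25$, $0.4$ and $0.6$, respectively. So all three derivatives lie in $[-1,1]$ when $v\ge1/2$. If $|v-1|\le1/2$, then Taylor's formula bounds the left-hand side of \eqref{taylor} by $\frac12(|y|+|v-1|)^2\le y^2+\chi(v-1)$.

If $|v-1|>1/2$, then $1\le4\chi(v-1)$ and $|v-1|\le2\chi(v-1)$. The left-hand side of \eqref{taylor} is at most
\[ 1+0.4|y|+\tfrac18|v-1|\le y^2+1.04+\tfrac18|v-1|\le y^2+5\chi(v-1).\qedhere \]
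\end{proof}

To prove \eqref{upper} we may assume that $\sigma_*\le\sigma_1$. We have $\Pb(V<1/2)\le4\omega$. Proposition \ref{p:mix} with $v=1/2$, Lemma \ref{l:mix} and \eqref{gauss} give
\[ d_K\big(S,\N(0,\sigma^2)\big)\le9\omega+\frac{\sigma_0^2}{\sigma_1^2}+1000\sqrt2\,\gamma+9\sqrt2\,d^{1/4}\frac{\sigma_*}{\sigma_1}+\frac{\sigma_0^2+\sigma_*^2}{8\sigma_1^2}. \]
Since $9\sqrt2+\frac18<13$, this implies \eqref{upper}.

\subsection{The lower bound}
We test against $g(x)\coloneqq e^{-x^2/2}$, which satisfies $|g'|\le1$, $|g''|\le1$ and $\int|g'|=2$. The last property shows that the expectations of $g$ under two laws differ by at most twice their Kolmogorov distance. Since $\sigma\ge\sigma_1$, we have $\E g(\sigma Z/\sigma_1)\le2^{-1/2}$. Hence, as $g$ is $1$-Lipschitz,
\begin{equation}\label{low1}
2^{-1/2}+2\,d_K\big(S,\N(0,\sigma^2)\big)\ge\E g(S/\sigma_1)\ge\E g(Y+S_1^\pi/\sigma_1)-\sigma_*/\sigma_1.
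\end{equation}

Given $\bX$, the expectations of $g(Y+S_1^\pi/\sigma_1)$ and $g(Y+\sqrt VZ)$ both lie within $V/2$ of $g(Y)$, by Taylor's formula. So they differ by at most $V$. If $V>0$, then by \eqref{CF} they also differ by at most $902\lambda$. We use the first estimate when $V<1/100$, an event of probability at most $\omega/0.99^2$, and the second otherwise. By \eqref{avg},
\begin{equation}\label{low2}
\E g(Y+S_1^\pi/\sigma_1)\ge\E g(Y+\sqrt VZ)-\frac{\omega}{98}-902000\,\gamma.
\end{equation}

Next, for $y\in\R$ and $v\ge0$,
\[ \E g(y+\sqrt vZ)=(1+v)^{-1/2}e^{-y^2/(2(1+v))}\ge(1+v)^{-1/2}-y^2/2. \]
The function $(1+v)^{-1/2}$ is convex, and its second derivative exceeds $1/21$ on $[0,2]$. So it lies above its tangent at $v=1$ by at least $(v-1)^2/42$ on $[0,2]$, and, by convexity, by at least $(v-1)/42$ for $v\ge2$. Since $\E[V]=1$, we get
\begin{equation}\label{low3}
\E g(Y+\sqrt VZ)\ge2^{-1/2}+\frac\omega{42}-\frac{\sigma_0^2}{2\sigma_1^2}.
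\end{equation}
As $\frac1{42}-\frac1{98}>\frac1{75}$, inequalities \eqref{low1}--\eqref{low3} yield \eqref{lower}. \qed

\begin{rem}[A bound in which $d$ does not appear]
If $n\ge2d$, then $d^{1/4}\sigma_*$ in \eqref{upper} may be replaced by
\[ \Big(\sum_{s=2}^dv_s\Big)^{1/4}\Big(\sum_{s=2}^ds\,v_s\Big)^{1/4}. \]
Indeed, regard $u_s\coloneqq\cS_sP\ba$ as a symmetric tensor on $[n]^s$. By \eqref{Gd} with $s$ in place of $d$, we have $\frac1{4n}\sum_{k,l}\|u_s-u_s\circ\tau_{kl}\|_2^2\le s\|u_s\|_2^2$. Applying \eqref{varform} to $P\ba-(P\ba)\circ\tau_{kl}$ and summing, we obtain $\E[\cE(S_*^\pi)]\le\sum_{s\ge2}s\,v_s$. Now use \eqref{comb1} instead of \eqref{comb2} in Proposition \ref{p:mix}, and average with H\"older's inequality.
\end{rem}

\section{Optimality: proof of Theorem \ref*{t:opt}}\label{s9}

Both examples are restrictions to $[n]$ of an infinite exchangeable tensor, and the coefficients do not depend on $n$. In particular, neither does the law of $S$.

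\begin{fact}\label{f:lim}
Let $(y_j)$ be i.i.d.\ with mean zero, variance one and finite fourth moment, and let $w>0$. Let $X_F=w\sum_{j\in F}y_j+\widetilde X_F$ be an infinite exchangeable tensor, where the $\widetilde X_F$ are centered, bounded in $L_4$, and satisfy $\E[\widetilde X_F\widetilde X_G]=0$ whenever $|F\cap G|\le1$. Let $\ba$ be finitely supported, and assume that the sequence $\beta_j\coloneqq\sum_{F\ni j}a_F$ is nonzero. Then, as $n\to\infty$,
\[ \omega\to0,\qquad\sigma_0\to0,\qquad\sigma_1\to w\|\beta\|_2,\qquad\gamma\to\E|y_1|^3\,\|\beta\|_3^3/\|\beta\|_2^3. \]
\end{fact}

\begin{proof}
The variable $M_j-wy_j$ is the sum of $w\frac{d-1}{n-1}\sum_{k\ne j}y_k$ and of the average of $\widetilde X_F$ over $F\ni j$. Two independent uniform $d$-sets containing $j$ share another point with probability at most $d^2/n$. Hence $M_j-wy_j\to0$ in $L_2$, uniformly in $j$.

It follows that $\bar X\to0$ in $L_2$ and, by the law of large numbers, that $\frac1n\sum_jU_j^2\to w^2$ in $L_1$. Since $U_1$ is bounded in $L_4$, we also have $U_1\to wy_1$ in $L_3$. Finally, $\|b-\beta\|_2\le d|a_+|/\sqrt n\to0$.
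\end{proof}

\subsection{Proof of part (i)}
Let $h_s$ be the orthonormal Hermite polynomials for the law of $Z$, and set
\[ q(x)\coloneqq\sum_{s=2}^dh_s(0)h_s(x),\qquad\rho\coloneqq q(0)=\sum_{s=2}^dh_s(0)^2. \]
Since $h_{2k}(0)^2=\binom{2k}k4^{-k}\ge1/(2\sqrt k)$, we have $\rho\ge\frac12\lfloor d/2\rfloor^{1/2}\ge\sqrt{d/12}$.

Fix $t>0$ and $m\ge d$. Set $c_1\coloneqq1$ and $c_s\coloneqq t\,h_s(0)$ for $2\le s\le d$. Let $(y_j)$ be independent random signs, write $y_G\coloneqq\prod_{j\in G}y_j$, and define
\[ X_F\coloneqq\sum_{s=1}^dc_s\binom{m-s}{d-s}^{-1}\binom ms^{-1/2}\sum_{G\in\binom Fs}y_G,\qquad a_F\coloneqq\one_{\{F\subseteq[m]\}}. \]
Then $S=\sum_{s=1}^dc_sk_s$, where the variables $k_s\coloneqq\binom ms^{-1/2}\sum_{G\in\binom{[m]}s}y_G$ are orthonormal. Thus $\sigma^2=1+t^2\rho$. By Fact \ref{f:lim}, as $n\to\infty$ we have $\omega,\sigma_0\to0$, $\sigma_1\to1$ and $\gamma\to m^{-1/2}$. Hence $\sigma_*\to t\sqrt\rho$, and \eqref{hyp} gives
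\[ |\Pb(S\le0)-1/2|\le Am^{-1/2}+Kt\sqrt\rho. \]

With $k_0\coloneqq1$, the $k_s$ satisfy the Krawtchouk recurrence
\[ k_1k_s=\sqrt{(s+1)(1-s/m)}\;k_{s+1}+\sqrt{s(1-(s-1)/m)}\;k_{s-1}. \]
As $m\to\infty$ it turns into the recurrence of the $h_s$, while $k_1$ converges in law to $Z$. So $S$ converges in law to $Z+tq(Z)$, whose distribution is continuous. Therefore
\begin{equation}\label{herm}
|\Pb(Z+tq(Z)\le0)-1/2|\le Kt\sqrt\rho.
\end{equation}

Now let $t\to0$. On the interval $|x|\le t^{-1/(2d)}$ we have $tq'(x)\to0$ uniformly. So $x+tq(x)$ is increasing there, with a unique zero at $-t\rho(1+o(1))$. The complement of the interval has gaussian measure $o(t)$. Hence the left-hand side of \eqref{herm} equals $t\rho\,\phi(0)(1+o(1))$, and
\[ K\ge\sqrt{\rho/(2\pi)}\ge(2\pi)^{-1/2}(d/12)^{1/4}\ge d^{1/4}/5. \]

\subsection{Proof of part (ii)}
This example is in the spirit of the one in \cite[Section 4]{CS}: a remainder which is small in $L_2$ moves much of the mass near the origin.

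Set $h\coloneqq20Ad^{-1/2}\le1$. Let $(y_j)$ be standard gaussians and $(\varepsilon_F)$ random signs, all independent. Define
\[ Z_F\coloneqq d^{-1/2}\sum_{j\in F}y_j,\qquad X_F\coloneqq Z_F+\varepsilon_FZ_F\one_{\{|Z_F|\le h\}},\qquad a_F\coloneqq\one_{\{F=[d]\}}. \]
Then $S=X_{[d]}$ has an atom at zero of mass $\frac12\Pb(|Z|\le h)\ge h\phi(1)\ge0.24h$. Hence $d_K\big(S,\N(0,\sigma^2)\big)\ge0.12h$.

Let $\nu\coloneqq\E[Z^2\one_{\{|Z|\le h\}}]\le h^3$. We have $\delta_s=s/d$ for $s<d$, and $\delta_d=1+\nu$. Thus $v_s=0$ for $2\le s<d$, and $v_d=\nu$. By Fact \ref{f:lim}, $\omega,\sigma_0\to0$, $\sigma_1\to1$ and $\gamma\to\E|Z|^3d^{-1/2}\le2d^{-1/2}$. The hypothesis now gives
\[ 0.12h\le2Ad^{-1/2}+Kh^{3/2}=0.1h+Kh^{3/2}. \]
Therefore $K\ge0.02\,h^{-1/2}\ge d^{1/4}/(250\sqrt A)$. \qed

\begin{rem}
The order $d^{1/4}$ is optimal in \eqref{comb2} as well. If \eqref{comb2} held with $K$ in place of $9d^{1/4}$, and with any function of $d$ in place of $500$, then Section \ref{s8} would give \eqref{hyp} with $\sqrt2K+1$ in place of $K$.
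\end{rem}

\section{Proofs of Corollary \ref*{c:DT} and of the applications}\label{s10}

\subsection{Proof of Corollary \ref*{c:DT}}
In proving \eqref{cor} we may assume that $\mu\le1/6$ and $\sn{\bth}_0^2\le n/2$. Note that $|\delta_s|\le1$ for all $s$, and that $d^2/n\le\delta_1$.

Two independent uniform $d$-sets meet with probability at most $d^2/n$, and they share at least two points with probability at most $d^4/(2n^2)$. Therefore
\begin{equation}\label{xbar}
\E[\bar X^2]\le|\delta_0|+\frac{d^2}n=\mu\delta_1\qquad\text{and}\qquad\E[\bar X^2]\le|\delta_0|+\frac{2d^2\delta_1}n.
\end{equation}
In the same way, $|\E[M_1^2]-\delta_1|\le2d^2/n$.

Set $W\coloneqq\frac1n\sum_jU_j^2=\frac1n\sum_jM_j^2-\bar X^2$. We have $Q=\frac{\varrho}{n}\sum_jM_j^2$, where $\varrho\coloneqq\prod_{r<d}(1-r/n)^2$ lies in $[1-d^2/n,1]$. It follows that
\[ \E|W-Q|\le2\mu\delta_1\qquad\text{and}\qquad|\E[W]-\delta_1|\le3\mu\delta_1. \]
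In particular, $\E[U_1^2]=\E[W]\ge\delta_1/2$. Since $V=W/\E[W]$, we also get $\E|V-Q/\delta_1|\le5\mu$. As $\chi$ is $2$-Lipschitz,
\[ \omega\le\widetilde\omega+10\mu. \]

Next, $b_j=d\big(r_j-\frac1n\sum_kr_k\big)$. Hence $\|b\|_2^2=d^2(1-\sn{\bth}_0^2/n)\ge d^2/2$ and $\|b\|_3\le2d\|r\|_3$. Also, $\E|U_1|^3\le8m_3$ and $|a_+|=\sn{\bth}_0$. By Proposition \ref{p:var} and \eqref{xbar},
\[ \sigma_1^2\ge\frac{d^2\delta_1}4,\qquad\frac{\sigma_0^2}{\sigma_1^2}\le4\sn{\bth}_0^2\Big(\frac{|\delta_0|}{d^2\delta_1}+\frac2n\Big),\qquad\gamma\le512\,\frac{m_3}{\delta_1^{3/2}}\sum_j|r_j|^3. \]
Inserting these estimates and $\sigma_*^2\le\sum_{s\ge2}v_s$ in \eqref{upper} proves \eqref{cor}.

For the last assertion, drop the two extra assumptions and suppose that \eqref{nondeg} holds. Then $x/\delta_1\le x^{1-\alpha}$ for each $x\in\{\osc(\bX),B,\kappa/n\}$. Thus $9\widetilde\omega\le9\,\osc(\bX)/\delta_1\le2E_1$. Among $2d$ independent uniform indices there is a repetition with probability at most $2d^2/n$, so $|B-\delta_0|\le4d^2/n$. Hence
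\[ \mu\le\frac{B+\kappa/n}{\delta_1}\le B^{1-\alpha}+(\kappa/n)^{1-\alpha}\le|\delta_0|^{1-\alpha}+2(\kappa/n)^{1-\alpha}\le E_1. \]
Moreover, $|\delta_0|\sn{\bth}_0^2/(d^2\delta_1)\le E_1+\mu\le2E_1$ and $16\sn{\bth}_0^2/n\le4E_1$. So the first line of \eqref{cor} is at most $112E_1$. The next term equals $2^{-16}E_2$. Finally, the radicands in $E_3$ are nonnegative \cite[Fact 1.3]{DT}, and so they dominate $\max\{\Sigma_s,0\}$. This gives the bound for the last term. \qed

\subsection{Proof of Fact \ref*{f:pc}}
The variable $Q$ is an average of products of two entries over $2d-1$ independent uniform indices. Likewise, $Q^2$ is an average of products of four entries over $4d-2$ such indices. The probability of a repetition is at most $2d^2/n$ in the first case, and at most $8d^2/n$ in the second. By H\"older's inequality,
\[ |\E[Q]-\delta_1|\le\frac{4d^2m_2}n\qquad\text{and}\qquad\E[Q^2]-\delta_1^2\le\pc(\bX)+\frac{16d^2m_4}n. \]
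Since $\delta_1m_2\le m_4$, we get $\E(Q-\delta_1)^2\le\pc(\bX)+24d^2m_4/n$. It remains to use $\chi(x)\le x^2$. \qed

\subsection{Proof of Theorem \ref*{t:slice}}
Realize $x$ as $x_j=\one_{\{\pi(j)\le k\}}$. We have $\Cov(f(x),x_j)=p(1-p)\ell_j$, and so $\sum_j\ell_j=0$. Set
\[ f_1\coloneqq\frac{n-1}n\sum_j\ell_j(x_j-p). \]
Since $\Cov(x_i,x_j)=-p(1-p)/(n-1)$ for $i\ne j$, we find that $\Cov(f_1,x_j)=\Cov(f(x),x_j)$ for every $j$, and that $\Var(f_1)=\sigma_1^2$. Hence $R\coloneqq(f(x)-\E f(x)-f_1)/\sigma_1$ is orthogonal to $f_1$, and $\|R\|_2^2=\sigma^2/\sigma_1^2-1$. As a function of $\pi$, it has degree at most $d$.

Moreover, $f_1/\sigma_1$ is the statistic $L$ of the matrix
\[ \xi(i,j)\coloneqq\frac{n-1}{n\sigma_1}\,\ell_i\,(\one_{\{j\le k\}}-p). \]
This matrix satisfies the hypotheses of Theorem \ref{t:comb}. Because $\E|x_1-p|^3\le p(1-p)$, we have $\lambda\le(p(1-p))^{-1/2}\|\ell\|_3^3/\|\ell\|_2^3$.

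We may assume that $\|R\|_2\le1$, and then \eqref{comb2} and \eqref{gauss} give the first assertion. The second follows because the density of a gaussian with variance $\sigma^2$ is at most $1/(\sqrt{2\pi}\,\sigma)$. \qed

\end{document}
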